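\documentclass[a4paper,11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Diff}{D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short existence proof for trimodal steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ehrnstr\"om and Wahl\'en on trimodal gravity waves with linear vorticity. The waves come from one application of the implicit function theorem, with no finite-dimensional reduction. The required transversality follows from the fact that a quadratic polynomial with three roots is zero. The original hypothesis $a>1$ on the bifurcation point is weakened to $a\notin\{0,1\}$, and none of the three modes needs to be hyperbolic.
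\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Periodic gravity waves with a general vorticity distribution were obtained by Dubreil-Jacotin \cite{DJ} for small amplitude, and seventy years later by Constantin and Strauss \cite{CS} for large amplitude. Neither construction permits stagnation. Exact waves with a critical layer were found by Wahl\'en \cite{W} and by Constantin and Varvaruca \cite{CV}, in both cases for constant vorticity.

When the vorticity is a linear function of the stream function, several Fourier modes can bifurcate from the same laminar flow. Ehrnstr\"om, Escher and Wahl\'en \cite{EEW} used this to produce bimodal waves. Ehrnstr\"om and Wahl\'en \cite[Theorem~5.2]{EW} then obtained trimodal waves by letting the period vary as well. Their proof starts from a description of the range of the linearised operator and performs a Lyapunov--Schmidt reduction. A blow-up of the reduced equations leads to a $3\times3$ determinant with transcendental entries. Its sign is found by separate monotonicity arguments for trigonometric and hyperbolic modes, which require a certain coefficient $a$ in the linearised surface condition to exceed $1$.

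The purpose of this paper is to prove that theorem without the description of the range, the reduction or the determinant. We divide the full equation by the amplitude, after which it only remains to show that one Fredholm operator of index zero is injective. An element of its kernel contains a variation $(\dot a,\dot\alpha,\dot\xi)$ of three parameters, and integration by parts shows that
\[
(\dot\alpha+\dot\xi k^2)(\alpha+\xi k^2+a-a^2)=2\dot a\,(\alpha+\xi k^2)
\]
for each of the three bifurcating wavenumbers $k$. This equation is quadratic in $k^2$, so it must be an identity. Unless $a$ is $0$ or $1$, the variation is then zero.

Several ingredients are borrowed. The formulation and the change of unknown $\TT$ are those of \cite{W,EEW,EW}, and inserting $\TT$ into the nonlinear problem is done by Kozlov and Lokharu in \cite{KL}. Dividing the unreduced equation by the amplitude is the method of Crandall and Rabinowitz \cite{CR} for a simple eigenvalue; we combine it with the polar coordinates of \cite{EW}. The integral identity in Lemma~\ref{lemma:rellich} is a one-dimensional case of the classical Rellich--Pohozaev identity. It is equivalent to the formula for the derivative of $\theta\cot\theta$, through which the factor $a^2-a$ already enters the study of two-dimensional kernels in \cite[Lemma~4.3]{EEW} and \cite[Proposition~4.2]{EW}. What appears to be new is the observation that it turns transversality for three modes into a count of the roots of a quadratic.

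Among later contributions, two are close to our subject. Aasen and Varholm \cite{AV} show that linear vorticity admits kernels of arbitrarily large dimension, and they construct waves with one and two modes. Kozlov and Lokharu \cite{KL} obtain waves with any number of modes by means of an inverse spectral argument and two successive reductions. Their vorticity function is a nonlinear perturbation of a linear one and varies along the family, so their result does not contain that of \cite{EW}. A broader account of waves with critical layers is given in the survey \cite{survey}.

Sections~\ref{sec:formulation} and~\ref{sec:functional} set up the problem and its linearisation. Section~\ref{sec:kernels} shows that three-dimensional kernels occur, and is not used in the proof of the main theorem. That theorem is stated and proved in Section~\ref{sec:bifurcation}, and its hypothesis is discussed in Section~\ref{sec:scope}. The only results taken from elsewhere are Schauder's solvability theorems, the invariance of the Fredholm index under compact perturbations, and the implicit function theorem. We do not revisit the finer description of the solution set in \cite[Section~6]{EW}.

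\section{Mathematical formulation}\label{sec:formulation}

After scaling gravity and the undisturbed depth to one, the fluid lies between the bed $y=0$ and the surface $y=1+\eta$. We seek a stream function $\psi$ with
\begin{equation}\label{eq:problem}
\begin{aligned}
\Delta\psi&=\alpha\psi &&\text{for } 0<y<1+\eta,\\
\psi&=m_0 &&\text{on } y=0,\\
\psi=m_1,\qquad \tfrac12|\nabla\psi|^2+\eta&=Q &&\text{on } y=1+\eta,
\end{aligned}
\end{equation}
where $\alpha<0$, $m_0$, $m_1$ and $Q$ are constants. Both $\eta$ and $\psi$ are to be even and $2\pi/\kappa$-periodic in $x$. Put $\xi:=\kappa^2$, $q:=\kappa x$ and $s:=y/(1+\eta)$. Then $\eta$ is a function of $q\in\s:=\R/2\pi\mathbb Z$, and $\psi$ becomes a function $\hat\psi$ on $\s\times[0,1]$. Derivatives transform according to
\[
\pa_x=\kappa\DD,\qquad \pa_y=\frac{\pa_s}{1+\eta},\qquad\text{where}\quad \DD:=\pa_q-\frac{s\eta_q}{1+\eta}\,\pa_s .
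\]

\subsubsection*{Laminar flows}
The parameters $\Lambda=(\mu,\alpha,\lambda,\xi)$ range over
\[
\UU:=\{\Lambda\in\R^4\colon \mu\neq0,\ \alpha<0,\ \sin\lambda\neq0,\ \xi>0\}.
\]
With $\theta_0:=|\alpha|^{1/2}$, set
\[
\psi_0(s):=\mu\cos(\theta_0(s-1)+\lambda),\qquad c:=\psi_0'(1)=-\mu\theta_0\sin\lambda\neq0 .
\]
We always take $m_0=\psi_0(0)$, $m_1=\psi_0(1)$ and $Q=c^2/2$, so that $\eta=0$, $\psi=\psi_0$ solves \eqref{eq:problem}. The coefficient mentioned in the introduction is
\begin{equation}\label{eq:a}
a=a(\Lambda):=\frac1{c^2}+\frac{\psi_0''(1)}{c}=\frac{1}{\mu^2\theta_0^2\sin^2\lambda}+\theta_0\cot\lambda .
\end{equation}
It does not depend on $\xi$, and $\pa_\mu a=-2/(\mu c^2)\neq0$.

\section{Functional-analytic setting}\label{sec:functional}

\subsubsection*{The nonlinear map}
Fix $\beta\in(0,1)$, let the subscript e denote evenness in $q$, and define
\begin{align*}
V&:=\{\phi\in C^{2+\beta}_{\rm e}(\s\times[0,1])\colon \phi|_{s=0}=0\},\\
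X&:=C^{2+\beta}_{\rm e}(\s)\times\{\hat\phi\in V\colon \hat\phi|_{s=1}=0\},\\
Y&:=C^{1+\beta}_{\rm e}(\s)\times C^{\beta}_{\rm e}(\s\times[0,1]).
\end{align*}
Let $\OO$ be the set of $w=(\eta,\hat\phi)\in X$ with $\min\eta>-1$. Writing $\hat\psi=\psi_0+\hat\phi$, we can state \eqref{eq:problem} as $\FF(w,\Lambda)=0$, where $\FF=(\FF_1,\FF_2)\colon\OO\times\UU\to Y$ is given by
\begin{align*}
\FF_1&:=\frac12\bigg[\xi(\DD\hat\psi)^2+\frac{\hat\psi_s^2}{(1+\eta)^2}\bigg]_{s=1}+\eta-\frac{c^2}2,\\
\FF_2&:=\xi\DD^2\hat\psi+\frac{\hat\psi_{ss}}{(1+\eta)^2}-\alpha\hat\psi .
\end{align*}
This is the map $\FF$ of \cite{EW}. It is real analytic, because $\psi_0$ is analytic in $\Lambda$ and the only operations involved are bounded linear maps, products in H\"older algebras and the inversion of $1+\eta$. Also, $\FF(0,\Lambda)=0$.

\subsubsection*{Linearisation}
The two unknowns are merged into one by the isomorphism $\TT(\Lambda)\colon V\to X$,
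\[
\TT(\Lambda)\phi:=(\eta,\ \phi+s\psi_0'\eta),\qquad \eta:=-c^{-1}\phi|_{s=1},
\]
whose inverse is $(\eta,\hat\phi)\mapsto\hat\phi-s\psi_0'\eta$. We shall work with
\[
\GG(\phi,\Lambda):=\big(c^{-1}\FF_1(\TT(\Lambda)\phi,\Lambda),\ \FF_2(\TT(\Lambda)\phi,\Lambda)\big),
\]
which is analytic near $\{0\}\times\UU$ in $V\times\UU$ and vanishes for $\phi=0$.

\begin{lemma}\label{lemma:L}
The derivative $\LL(\Lambda):=\Diff_\phi\GG(0,\Lambda)\colon V\to Y$ is
\begin{equation}\label{eq:L}
\LL(\Lambda)\phi=\big((\phi_s-a\phi)|_{s=1},\ \xi\phi_{qq}+\phi_{ss}-\alpha\phi\big).
\end{equation}
It is a Fredholm operator of index zero.
\end{lemma}

\begin{proof}
We have $\hat\psi=\psi_0+s\psi_0'\eta+\phi$. Up to errors of order $\|\phi\|^2$, this gives $\DD\hat\psi\simeq\phi_q$, $\DD^2\hat\psi\simeq\phi_{qq}$ and
\[
\frac{\hat\psi_s}{1+\eta}\simeq\psi_0'+s\psi_0''\eta+\phi_s,\qquad
\frac{\hat\psi_{ss}}{(1+\eta)^2}\simeq\psi_0''+s\psi_0'''\eta+\phi_{ss}.
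\]
Hence $\FF_1\simeq c\phi_s|_{s=1}+(c\psi_0''(1)+1)\eta=c(\phi_s-a\phi)|_{s=1}$. Since $\psi_0''=\alpha\psi_0$, we also get $\FF_2\simeq\xi\phi_{qq}+\phi_{ss}-\alpha\phi$. This proves \eqref{eq:L}.

Let $E:=\xi\pa_q^2+\pa_s^2$. The operator $\LL(\Lambda)$ is a compact perturbation of $\phi\mapsto((\phi_s+\phi)|_{s=1},E\phi)$, so it suffices to recall why the latter is bijective. An element of its kernel satisfies $\iint(\xi\phi_q^2+\phi_s^2)\,dq\,ds+\int\phi^2|_{s=1}\,dq=0$, and is therefore zero.

For surjectivity we use \cite[Theorems~6.14 and~6.31]{GT}. These apply to a uniformly elliptic operator with smooth coefficients and no zeroth-order term on a smooth bounded domain, with right-hand side in $C^\beta$. They give a unique $C^{2+\beta}$ solution of the Dirichlet problem with $C^{2+\beta}$ data, and of the problem $\phi+\pa_\nu\phi=g\in C^{1+\beta}$, where $\nu$ is a smooth, strictly outward field. Our cylinders are such domains when $(e^s,q)$ are read as polar coordinates. Given $(g,f)\in Y$, solve $E\phi^1=f$ on $\s\times(0,1)$ with zero Dirichlet data. Then solve $E\phi^2=0$ on $\s\times(-1,1)$ with $\phi^2\pm\phi^2_s=\pm(g-\phi^1_s|_{s=1})$ on $s=\pm1$. By uniqueness both functions are even in $q$, and $\phi^2$ is odd in $s$. Thus $\phi^1+\phi^2$ lies in $V$ and is mapped to $(g,f)$.
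\end{proof}

\subsubsection*{The kernel}
For integers $k\ge0$, let $z_k:=\alpha+\xi k^2$, $\theta_k:=|z_k|^{1/2}$, and let $u_k$ solve
\[
u_k''=z_ku_k,\qquad u_k(0)=0,\qquad u_k'(0)=1 .
\]
Explicitly, $u_k(s)$ is $\sin(\theta_ks)/\theta_k$ if $z_k<0$ (a trigonometric mode), $\sinh(\theta_ks)/\theta_k$ if $z_k>0$ (a hyperbolic mode), and $s$ if $z_k=0$.

\begin{lemma}[Bifurcation condition]\label{lemma:kernel}
A basis of $\ker\LL(\Lambda)$ is formed by the functions $u_k(s)\cos(kq)$ for which
\begin{equation}\label{eq:bifurcation}
u_k'(1)=a\,u_k(1).
\end{equation}
For these $k$ one has $u_k(1)\neq0$. Moreover, $\ker\Diff_w\FF(0,\Lambda)=\TT(\Lambda)\ker\LL(\Lambda)$.
\end{lemma}

\begin{proof}
The listed functions are independent and lie in the kernel, so there are finitely many of them. Conversely, the $k$th cosine coefficient of an element of the kernel solves $u''=z_ku$, $u(0)=0$, $u'(1)=au(1)$. It is thus a multiple of $u_k$, and it vanishes unless \eqref{eq:bifurcation} holds. Since $u_k(1)$ and $u_k'(1)$ cannot both be zero, \eqref{eq:bifurcation} forces $u_k(1)\ne0$. The last claim is the chain rule.
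\end{proof}

We call the solutions $k$ of \eqref{eq:bifurcation} the \emph{wavenumbers} of the kernel. In the notation of \cite{EW} the condition reads $\theta_k\cot^*(\theta_k)=a$, where $\cot^*$ stands for $\cot$ or $\coth$ according to the type of the mode.

\section{Three-dimensional kernels}\label{sec:kernels}

Before turning to the nonlinear problem we check that there are points to bifurcate from. The argument is that of \cite[Lemma~4.5]{EW}, with a better constant and an added estimate which excludes wavenumbers below $k_1$.

\begin{lemma}\label{lemma:three}
Let $0<k_1<k_2<k_3$ be integers with
\[
\gamma:=\frac{k_3^2-k_2^2}{k_3^2-k_1^2}\ge\frac9{25}.
\]
Then there is $\Lambda\in\UU$ with $a>1$ and $z_{k_3}>0$ such that the solutions $k\geq k_1$ of \eqref{eq:bifurcation} are exactly $k_1,k_2,k_3$. If in addition $2k_2\ge3k_1$, then $\dim\ker\LL(\Lambda)=3$.
\end{lemma}

\begin{proof}
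The function $\theta\coth\theta$ increases from $1$ to $\infty$ on $[0,\infty)$. The function $\theta\cot\theta$ is less than $1$ on $(0,\pi)$, and decreases from $\infty$ to $-\infty$ on each interval $(n\pi,(n+1)\pi)$, $n\geq1$. For $a\ge1$, condition \eqref{eq:bifurcation} therefore says that $z_k$ is one of the numbers
\[
\sigma^2>-\vartheta_1^2>-\vartheta_2^2>\cdots,
\]
where $\sigma\coth\sigma=a$ and $\vartheta_n=n\pi+\arctan(\vartheta_n/a)\in(n\pi,(n+\frac12)\pi)$. These numbers are continuous in $a$. Since $\vartheta_{n+1}>\vartheta_n+\pi$, we have $\vartheta_1/\vartheta_2<3/5$.

Define $\xi>0$ and $\alpha<0$ as functions of $a$ by $z_{k_1}=-\vartheta_2^2$ and $z_{k_2}=-\vartheta_1^2$. Then
\[
z_{k_3}=\frac{\gamma\vartheta_2^2-\vartheta_1^2}{1-\gamma}
\]
is positive and bounded for $a\in[1,\infty)$, while $\sigma^2$ runs from $0$ to $\infty$. Hence $z_{k_3}=\sigma^2$ for some $a>1$. This value of $a$ is realised in \eqref{eq:a} by $\lambda=\pi/2$ and $\mu=(a|\alpha|)^{-1/2}$. The three largest numbers in the list are now taken, so no other $k\ge k_1$ solves \eqref{eq:bifurcation}. Finally, if $2k_2\ge3k_1$, then
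\[
\xi k_1^2=\frac{k_1^2}{k_2^2-k_1^2}(\vartheta_2^2-\vartheta_1^2)<\frac45\cdot\frac{21\pi^2}4<5\pi^2<\vartheta_3^2-\vartheta_2^2 .
\]
Thus $-\vartheta_3^2<z_k<-\vartheta_2^2$ for $0\le k<k_1$, and none of these $k$ is a solution.
\end{proof}

\section{The blow-up and existence of trimodal waves}\label{sec:bifurcation}

The following identity replaces all computations with trigonometric and hyperbolic functions.

\begin{lemma}\label{lemma:rellich}
If $u''=zu$ on $[0,1]$, $u(0)=0$ and $u'(1)=au(1)$, then
\[
2z\int_0^1u^2\,ds=(z+a-a^2)\,u(1)^2 .
\]
\end{lemma}

\begin{proof}
Integrate $\big(uu'+s(zu^2-(u')^2)\big)'=2zu^2$ over $[0,1]$.
\end{proof}

\begin{theorem}[Three-dimensional bifurcation]\label{thm:main}
Let $\Lambda^*=(\mu^*,\alpha^*,\lambda^*,\xi^*)\in\UU$ be such that $\ker\Diff_w\FF(0,\Lambda^*)$ has dimension three, with wavenumbers $0<k_1<k_2<k_3$, and such that
\[
a(\Lambda^*)\notin\{0,1\}.
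\]
Put $\phi_j^*:=u_{k_j}(s)\cos(k_jq)$, evaluated at $\Lambda^*$, and $w_j^*:=\TT(\Lambda^*)\phi_j^*$. For every $\delta\in(0,1)$ there are $\ve>0$ and an injective real-analytic map
\[
(\overline w,\overline\mu,\overline\alpha,\overline\xi)\colon\{t\in\R^3\colon 0<|t|<\ve,\ |t_1t_2t_3|>\delta|t|^3\}\to\OO\times\R^3
\]
whose values solve $\FF(w,\mu,\alpha,\lambda^*,\xi)=0$ and satisfy
\begin{equation}\label{eq:expansion}
\begin{aligned}
\overline w(t)&=t_1w_1^*+t_2w_2^*+t_3w_3^*+O(|t|^2),\\
(\overline\mu,\overline\alpha,\overline\xi)(t)&=(\mu^*,\alpha^*,\xi^*)+O(|t|).
\end{aligned}
\end{equation}
In polar coordinates the map extends analytically to $|t|=0$, where it takes the value $(0,\mu^*,\alpha^*,\xi^*)$. The solutions are nontrivial: each of the modes $\cos(k_jq)$ is present in the surface profile.
\end{theorem}

By Lemma~\ref{lemma:kernel}, $a(\Lambda^*)$ is the common value of $\theta_{k_j}\cot^*(\theta_{k_j})$, $j=1,2,3$. Hence \cite[Theorem~5.2]{EW} is the special case $a(\Lambda^*)>1$, $z_{k_3}>0$.

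\begin{proof}
Freeze $\lambda=\lambda^*$ and write $p=(\mu,\alpha,\xi)$ in place of $\Lambda$. Let $V_0$ be the $L^2$-orthogonal complement of $\ker\LL(p^*)$ in $V$. For $\omega\in\R^3$, put $\phi_\omega:=\sum_j\omega_j\phi_j^*$.

\subsection*{Part I. Reduction to injectivity}
We look for zeros of $\GG$ of the form $\phi=r(\phi_\omega+v)$ with $v\in V_0$. Since $\GG(0,p)=0$, the map
\[
\HH(v,p;r,\omega):=
\begin{cases}
r^{-1}\GG(r(\phi_\omega+v),p), & r\neq0,\\
\LL(p)(\phi_\omega+v), & r=0,
\end{cases}
\]
is analytic near $r=0$, and $\HH(0,p^*;0,\omega)=0$ for every $\omega$. By \eqref{eq:L}, its derivative with respect to $(v,p)$ at this point is the operator $\cA_\omega\colon V_0\times\R^3\to Y$,
\[
\cA_\omega(v,\dot\mu,\dot\alpha,\dot\xi)=\LL(p^*)v+\big(-\dot a\,\phi_\omega|_{s=1},\ (\dot\xi\pa_q^2-\dot\alpha)\phi_\omega\big),
\]
where $\dot a:=\dot\mu\,\pa_\mu a(p^*)+\dot\alpha\,\pa_\alpha a(p^*)$. If $\R^3$ is identified with $\ker\LL(p^*)$, then $\cA_\omega$ is an operator on $V$ which differs from $\LL(p^*)$ by one of finite rank. So it is Fredholm of index zero. We show in Part~II that it is injective, and hence invertible, whenever $\omega_1\omega_2\omega_3\ne0$.

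Granting this, consider the compact set $K:=\{\omega\colon|\omega|=1,\ |\omega_1\omega_2\omega_3|\ge\delta\}$. By the analytic implicit function theorem \cite[Section~4.5]{BT}, each point of $\{0\}\times K$ has a neighbourhood on which $\HH=0$ has exactly one solution $(v,p)(r,\omega)$ in some ball centred at $(0,p^*)$. This solution is analytic, and it equals $(0,p^*)$ for $r=0$. As the balls are concentric, the local solutions agree on overlaps. They thus define one analytic map near $[-\ve,\ve]\times K$, for some $\ve>0$, and $(v,p-p^*)=O(r)$ uniformly for $\omega\in K$. With $r=|t|$ and $\omega=t/|t|$, set
\[
(\overline\mu,\overline\alpha,\overline\xi)(t):=p(r,\omega),\qquad
\overline w(t):=r\,\TT(p(r,\omega))\big(\phi_\omega+v(r,\omega)\big).
\]
These are solutions with the stated analyticity, and they satisfy \eqref{eq:expansion}. The map is injective because the component of $\TT(p)^{-1}\overline w(t)$ in $\ker\LL(p^*)$ is $\phi_t$. The coefficient of $\cos(k_jq)$ in the surface profile is $-t_ju_{k_j}(1)/c+O(|t|^2)$, with $u_{k_j}$ and $c$ taken at $\Lambda^*$. As $|t_j|\ge\delta|t|$, it is non-zero once $\ve$ is small enough.

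\subsection*{Part II. A quadratic with three roots}
All quantities are now evaluated at $\Lambda^*$, and we drop the asterisks. Suppose that $\cA_\omega(v,\dot\mu,\dot\alpha,\dot\xi)=0$ and $\omega_1\omega_2\omega_3\neq0$. Fix $j$, and write $u=u_{k_j}$, $z=z_{k_j}$. The coefficient $v_j(s)$ of $\cos(k_jq)$ in $v$ satisfies $v_j(0)=0$ and
\begin{equation}\label{eq:ode}
v_j''-zv_j=\omega_j(\dot\alpha+\dot\xi k_j^2)\,u,\qquad v_j'(1)-av_j(1)=\omega_j\dot a\,u(1).
\end{equation}
Multiplying the differential equation by $u$ and integrating by parts, we get
\[
\omega_j(\dot\alpha+\dot\xi k_j^2)\int_0^1u^2\,ds=\big[v_j'u-v_ju'\big]_0^1=\omega_j\dot a\,u(1)^2 .
\]
Now multiply by $2z=2(\alpha+\xi k_j^2)$, apply Lemma~\ref{lemma:rellich}, and cancel $\omega_ju(1)^2\neq0$. The result is that $k_j^2$ is a root of
\[
P(\zeta):=(\dot\alpha+\dot\xi\zeta)(\alpha+\xi\zeta+a-a^2)-2\dot a\,(\alpha+\xi\zeta).
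\]
This polynomial has degree at most two and three distinct roots, so $P\equiv0$. The coefficient of $\zeta^2$ gives $\dot\xi=0$. Then $P(-\alpha/\xi)=\dot\alpha(a-a^2)$ gives $\dot\alpha=0$, and what is left of $P$ gives $\dot a=0$. Since $\pa_\mu a\neq0$, also $\dot\mu=0$. Consequently $v\in V_0\cap\ker\LL=\{0\}$, and $\cA_\omega$ is injective.
\end{proof}

\section{The scope of the theorem}\label{sec:scope}

The two excluded values of $a$ mark a true failure of transversality. If $a\in\{0,1\}$ and no $z_{k_j}$ vanishes, then \eqref{eq:ode} is solved by $(\dot a,\dot\alpha,\dot\xi)=(1,2,0)$ and $v_j=\omega_j\,s\,u_{k_j}'/z_{k_j}$. Projecting $\sum_jv_j\cos(k_jq)$ onto $V_0$ yields a non-zero element of $\ker\cA_\omega$. We make no claim about waves near such points.

We close with one example covered by the original theorem and one which is not.

\begin{example}
The triples $(1,2,3)$ and $(6,10,15)$ satisfy both conditions of Lemma~\ref{lemma:three}, with $\gamma=5/8$ and $\gamma=125/189$ respectively. Each is therefore the set of wavenumbers of a three-dimensional kernel with $a>1$, and Theorem~\ref{thm:main} provides trimodal waves. The second triple is the example in \cite{EW}, where the wavenumbers below $6$ are excluded numerically.
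\end{example}

\begin{example}
For $a\le0$, condition \eqref{eq:bifurcation} says that $z_k=-\vartheta_n^2$ for some $n\geq0$, where now $\vartheta_n\in[(n+\frac12)\pi,(n+1)\pi)$ solves $\vartheta\cot\vartheta=a$. As $a$ decreases from $0$ to $-\infty$, each $\vartheta_n$ moves continuously from the left end of its interval to the right end. The ratio $(\vartheta_1^2-\vartheta_0^2)/(\vartheta_2^2-\vartheta_1^2)$ thus passes from $1/2$ to $3/5$, and for some $a<0$ it equals
\[
\frac{11}{21}=\frac{6^2-5^2}{5^2-2^2}.
\]
For this $a$, take $\xi=(\vartheta_2^2-\vartheta_1^2)/21$ and $\alpha=-\vartheta_2^2-4\xi$. Then $(z_2,z_5,z_6)=-(\vartheta_2^2,\vartheta_1^2,\vartheta_0^2)$. There are no further wavenumbers, since $|\alpha|<(9+\frac97)\pi^2<\vartheta_3^2$. Choose $\lambda$ with $\theta_0\cot\lambda<a$, and then $\mu$ from \eqref{eq:a}. Theorem~\ref{thm:main} gives trimodal waves with wavenumbers $(2,5,6)$, all three modes being trigonometric.
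\end{example}

\end{document}
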